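# Anomalous scaling exponents above the shear scale in a model of shear turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the scaling exponents of streamwise structure functions in the shear-dominated range of a model flow. The streamwise velocity is transported as a passive scalar by a uniform mean shear and by a Kraichnan random field of roughness $\xi$. We prove that above the shear scale $L_s$ the exponents are $\zeta_p=p/3-p(3p-5)\xi/6+o(\xi)$, for every real $p\ge2$ and every dimension $d\ge2$. To leading order, the flatness exponent is $d+2$ times larger than without shear, and the intermittency corrections to the relative exponents are $3(d+2)$ times larger. Within the model, this derives the increase of intermittency observed near the wall of a channel and shows that it is not perturbative in the shear.

---

The intermittency of a turbulent flow is measured by the exponents $\zeta_p$ of its structure functions, $S_p(r)=\langle|\delta u(r)|^p\rangle\propto r^{\zeta_p}$. Close to a wall these exponents depart from their isotropic values. In a simulation of channel flow, Toschi *et al.* [1] found that $\zeta_6/\zeta_3$ falls from $1.78$ at the center (region H) to $1.44$ in the buffer layer (region B). They attributed the change to separations larger than $L_s=(\bar\epsilon/\Sigma^3)^{1/2}$, where $\bar\epsilon$ is the mean dissipation and $\Sigma$ the mean shear. They also suggested that the effect is not perturbative in $\Sigma$, and noticed that the new exponents resemble those of a passive scalar.

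Our aim is to derive the exponents of the range $r\gg L_s$ from an equation of motion. We do so in the simplest model that takes the passive scalar analogy literally and keeps the mean shear to all orders.

The shear-dominated range has been described by modified similarity hypotheses, which take the isotropic exponents as input [2,3]. Casciola *et al.* [4] measured its exponents in homogeneous shear flow and found evidence that they are universal. Anomalous exponents have been calculated mainly without shear. For a scalar in Kraichnan's white-in-time flow [5], the zero mode method [6,7] gives, for even $p$,

$$\zeta_p^{H}=\frac p2(2-\xi)-\frac{p(p-2)}{2(d+2)}\,\xi+O(\xi^2).\tag{1}$$

Armstrong and Zahedi [8] recently proved this law to first order, for real $p\ge2$, in isotropic flows frozen in time. With a mean shear, Celani *et al.* [9] studied the scalar spectrum, which is a second order quantity. Other work treats unidirectional random flows [10] or spatially smooth fluctuations [11]. To our knowledge, the anomalous exponents above $L_s$ have not been calculated for a rough flow, even by formal perturbation theory.

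Let $x$ be the streamwise coordinate, $y$ the direction of the mean gradient and $z\in\mathbb R^{d-2}$ the spanwise coordinates. The streamwise velocity $u$ obeys

$$\partial_tu+(\Sigma y\,\mathbf e_x+\mathbf v)\cdot\nabla u=\kappa\nabla^2u,\qquad u|_{t=0}=\Sigma y,\tag{2}$$

in the Stratonovich sense. For the fluctuation $u-\Sigma y$ this is the streamwise momentum equation, including the production term $-\Sigma v_y$, with two simplifications: the pressure gradient is dropped and the advecting field $\mathbf v$ is prescribed. We take $\mathbf v$ Gaussian and centered, with

$$\langle v_i(\mathbf r,t)v_j(\mathbf r',t')\rangle=\delta(t-t')\,[a_{ij}(\mathbf r)+a_{ij}(\mathbf r')-a_{ij}(\mathbf r-\mathbf r')],\tag{3}$$

$$a_{ij}(\mathbf r)=D\rho^{\xi}\left[\delta_{ij}+\frac{\xi}{d-1}\,\frac{|\mathbf r|^2\delta_{ij}-r_ir_j}{\rho^2}\right],\qquad \rho^2=|\mathbf r|^2+\eta^2 .\tag{4}$$

This is the incompressible Kraichnan ensemble, smoothed at a viscous scale $\eta>0$ and seen from a frame without large scale sweeping. The covariance is admissible because $\rho^\xi-\eta^\xi$ is a positive superposition of the functions $1-e^{-s|\mathbf r|^2}$. We set $2\kappa=D\eta^\xi$, so that $\eta$ is also the diffusive scale. The increments of $u$ are statistically homogeneous, and we study

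$$S_p(r)=\langle|u(r\mathbf e_x,T)-u(0,T)|^p\rangle .$$

The shear scale is $L_s=(D/\Sigma)^{1/(2-\xi)}$. It reduces to the scale of Ref. [1] for $\xi=4/3$ and $D=\bar\epsilon^{1/3}$. To a streamwise length $\ell>L_s$ we associate a thickness $h$ and a time $\tau$ through $\ell=\Sigma h\tau$ and $h^2=D\ell^\xi\tau$:

$$h(\ell)=L_s(\ell/L_s)^{(1+\xi)/3},\qquad \tau(\ell)=\Sigma^{-1}(\ell/L_s)^{(2-\xi)/3}.\tag{5}$$

The outer scale $L$ grows with time and is defined by $\tau(L)=T$. Our result is the following.

**Theorem.** *Fix $d\ge2$, a real $p\ge2$ and $\delta>0$, and put $\gamma_p=p(p-1)/2$. There are positive constants $\xi_0,R,c,C$, depending only on $d,p,\delta$, such that for $0<\xi\le\xi_0$, $r\ge R\max(L_s,\eta)$ and $L\ge Rr$,*

$$c\left(\frac Lr\right)^{\xi(\gamma_p-\delta)}\le\frac{S_p(r)}{\big[\sqrt\xi\,\Sigma\,h(r)\big]^p}\le C\left(\frac Lr\right)^{\xi(\gamma_p+\delta)}.\tag{6}$$

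The bounds are uniform in the length of the scaling range. They do not require $\eta<L_s$, so they also cover the case in which no isotropic range exists. By (5) and (6), the slope of $\log S_p$ against $\log r$ over a long enough range is

$$\zeta_p^{B}=\frac p3-\frac{p(3p-5)}{6}\,\xi+o(\xi).\tag{7}$$

Table I compares (7) with (1). Both indicators used in Ref. [1] decrease above $L_s$, as they do in the channel. In three dimensions their deviations from normal scaling are multiplied by $15$ at first order.

**Table I.** Exponents to first order in $\xi$. The unsheared entries involving $\zeta_3$ use (1) at odd order. The last column is taken from the table of Ref. [1] and is shown only to indicate the direction of the effect.

| | no shear, Eq. (1) | $r\gg L_s$, Eq. (7) | channel, H → B |
|---|---|---|---|
| $\zeta_2$ | $2-\xi$ | $(2-\xi)/3$ | |
| $\frac p2\zeta_2-\zeta_p$ | $\frac{p(p-2)}{2(d+2)}\xi$ | $\frac{p(p-2)}{2}\xi$ | |
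| $\zeta_p/\zeta_3$ | $\frac p3-\frac{p(p-3)}{6(d+2)}\xi$ | $\frac p3-\frac{p(p-3)}{2}\xi$ | |
| $\zeta_4/\zeta_2$ | $2-\frac{2}{d+2}\xi$ | $2-6\xi$ | 1.83 → 1.52 |
| $\zeta_6/\zeta_3$ | $2-\frac{3}{d+2}\xi$ | $2-9\xi$ | 1.78 → 1.44 |

We now prove (6). The Lagrangian formulation, and the cancellation of functions that depend on fewer particles, come from the zero mode theory [7,12]. We group the scales in long blocks, so that the gain in a block exceeds the error, a strategy also used in Ref. [8]. The new difficulty is that the small-$\xi$ limit is a degenerate diffusion with anisotropic scaling. Below, $\mathbb E$ denotes expectation, $\|\cdot\|_p$ is the corresponding $L^p$ norm, and $C,c$ depend only on $d$ and $p$.

The solution of (2) is $\Sigma$ times the mean initial height of the backward trajectories [13]. After reversing time and reflecting $y$, we may use forward trajectories $W=(X,Y,Z)$,

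$$dW=\Sigma Y\mathbf e_x\,dt+\mathbf v(W,dt)+\sqrt{2\kappa}\,dB .$$

For fixed $\mathbf v$, let $\nu(t)$ be the difference between the laws of particles started at $r\mathbf e_x$ and at $0$. It is a random signed measure of total mass zero. For any such measure define the transverse dipole $m(\nu)=\int(y,z)\,d\nu$. Then

$$S_p(r)=\Sigma^p\,\mathbb E|m_y(\nu(T))|^p,\qquad dm_i=\int v_i(w,dt)\,\nu(t,dw).\tag{8}$$

The mean flow has no transverse component, so $m$ is a martingale. In particular its $L^p$ norms do not decrease in time.

Measure $x$ in units of $\ell$, $(y,z)$ in units of $h(\ell)$ and $t$ in units of $\tau(\ell)$. Put $\varepsilon=h/\ell$ and $\hat\eta=\eta/\ell$. Particles with independent molecular noises in the same flow then have the generator

$$\mathcal L=\sum_\alpha\big[y_\alpha\partial_{x_\alpha}+\hat a(w_\alpha):\nabla_\alpha\nabla_\alpha\big]+\sum_{\alpha<\beta}\big[\hat a(w_\alpha)+\hat a(w_\beta)-\hat a(w_\alpha-w_\beta)\big]:\nabla_\alpha\nabla_\beta .\tag{9}$$

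Here $\hat a=JaJ$ with $J=\mathrm{diag}(\varepsilon,1,\dots,1)$. The matrix $a$ is now (4) with $D=1$ and cutoff $\hat\eta$, evaluated at $\mathbf r=(x,\varepsilon y,\varepsilon z)$. Thus

$$\rho^2=x^2+\varepsilon^2(y^2+|z|^2)+\hat\eta^2,\qquad \rho^\xi I\le a\le2\rho^\xi I .$$

The only parameters are $\lambda=(\xi,\varepsilon,\hat\eta)$, and we assume $\xi\le1/16$ and $\varepsilon,\hat\eta\le1$. Each particle, and each difference of two particles, is a diffusion with generator $\mathcal L_1=y\partial_x+\hat a:\nabla\nabla$. Since $|\hat a|\le C(1+|w|)$, we have $\mathbb E(1+|W_t|)^k\le C_k(1+|w|)^k$ for $t\le1$, where $w$ is the starting point.

We first show that particles do not stick together, however small $\hat\eta$ is. Apply Itô's formula to $(y^2+s^2)^{3/4}$ and let $s\to0$. Fatou's lemma gives

$$\mathbb E\int_0^1\rho^\xi|Y|^{-1/2}dt\le C(1+|w|)^{3/2}.$$

Next take $f=xy\rho^{-1/2}=\varepsilon^{-1}r_xr_y\rho^{-1/2}$, which satisfies $|f|\le|w|^{3/2}$. We have $y\partial_xf\ge\frac12y^2\rho^{-1/2}$. Moreover $\hat a:\nabla\nabla=\varepsilon^2a:\nabla_{\mathbf r}\nabla_{\mathbf r}$ and $\rho\ge\varepsilon|y|$, so

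$$|\hat a:\nabla\nabla f|\le C\varepsilon\rho^{\xi-1/2}\le C\rho^\xi|y|^{-1/2}.$$

Itô's formula for $f$ therefore bounds $\mathbb E\int_0^1Y^2\rho^{-1/2}dt$ by $C(1+|w|)^{3/2}$ as well. For $\rho\le1$,

$$(\rho^\xi|y|^{-1/2})^{4/5}(y^2\rho^{-1/2})^{1/5}=\rho^{4\xi/5-1/10}\ge\rho^{-1/20},$$

and Hölder's inequality yields

$$\mathbb E\int_0^1\rho^{-1/20}dt\le C(1+|w|)^{3/2}.\tag{10}$$

Write $a=I+\xi b$. Since $|b|\le(1+|\log\rho|)(1+\rho^\xi)$, it follows that, uniformly in $\lambda$,

$$\mathbb E\int_0^1|b(W_t)|^kdt\le C_k(1+|w|)^k,\qquad k\ge2.\tag{11}$$

We can now identify the limit $\lambda\to0$. Fix a multiple of four $P\ge p$ and consider $P$ particles. For $\mathbf w=(w_1,\dots,w_P)$ set

$$V(\mathbf w)=\prod_\alpha(1+|w_\alpha|)^{P+1}.$$

By (11), the quadratic variations of the particles converge in $L^1$ to linear functions of time. The martingale central limit theorem shows that the paths converge in law to the Gaussian process

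$$dX_\alpha=Y_\alpha dt,\qquad d(Y_\alpha,Z_\alpha)=dB_\alpha-dB_0,\tag{12}$$

where $B_0,\dots,B_P$ are independent standard Brownian motions in $\mathbb R^{d-1}$. Let $K$ and $K^0$ be the time-one transition operators of (9) and (12). Both map $V$ to a function bounded by $CV$, and $K^0$ has a nondegenerate Gaussian density. We need the stronger convergence

$$\sup_{|\mathbf w|\le1}\ \sup_{|f|\le V}\ |(K-K^0)f(\mathbf w)|\to0\qquad(\lambda\to0).\tag{13}$$

To prove it, take sequences $\lambda_n\to0$ and $\mathbf w_n\to\mathbf w$. Let $\mathcal O$ be the open set on which all $x_\alpha$ and all $x_\alpha-x_\beta$, $\alpha\ne\beta$, are nonzero. On $\mathcal O$, $a\to I$ locally uniformly with all derivatives. The diffusion matrix of (9), before multiplication by the factors $J$, thus tends to a constant positive definite matrix and has a smoothly converging square root. Hence $\mathcal L$ is a sum of squares of vector fields plus a drift, and all these fields converge smoothly on $\mathcal O$.

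The limiting fields span the transverse directions, and their brackets with $\sum_\alpha y_\alpha\partial_{x_\alpha}$ span the streamwise ones. Hörmander's interior estimates [14] therefore apply to the forward equation. Their constants depend only on finitely many derivatives of the fields and on a lower bound for the span of the brackets, so they are uniform in $n$. The densities, which have mass one, are consequently bounded in $C^1$ on compact subsets of $\{t>0\}\times\mathcal O$. At $t=1$ they converge on $\mathcal O$ to the Gaussian density. Since $\mathcal O$ has full measure, Scheffé's lemma gives convergence in total variation. The uniform higher moments allow us to include the weight $V$, which proves (13).

We next divide the evolution into steps. Fix a large number $\Lambda$ and define $\ell_0=r$ and $h(\ell_{j+1})=\Lambda h(\ell_j)$. Step $j$ lasts a time $\tau(\ell_{j+1})$ and is described in the units of $\ell_{j+1}$. The change of units at its beginning is

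$$\Delta(x,y,z)=\left(\frac{\theta x}{\Lambda^3},\frac y\Lambda,\frac z\Lambda\right),\qquad\theta=\Lambda^{3\xi/(1+\xi)}.$$

From now on $\lambda$ is taken small depending on $\Lambda$, and in particular $\theta\le2$. This holds at all steps at once if $\xi_0$ is small and $R$ is large. The constants $C,c$ will not depend on $\Lambda$.

Let $F_j$ be the random linear operator that pushes a measure forward by $\Delta$, transports it during step $j$, and multiplies it by $\Lambda$. The $F_j$ are independent, because $\mathbf v$ is white in time. Put $\chi_i=\delta_{\mathbf e_i}-\delta_0$, $\nu_0=\chi_x$ and $\nu_{j+1}=F_j\nu_j$. Then $m_j=m(\nu_j)$ is the dipole in (8) after $j$ steps, in units of $h(r)$.

For a random measure $\nu$ of mass zero define

$$\mu=\mathbb E\,\nu^{\otimes P},\qquad[\nu]=\Big(\int V\,d|\mu|\Big)^{1/P}.$$

The measure $\mu$ annihilates every function that is independent of one of the $w_\alpha$. We call sums of such functions reducible. If $|\Delta\mathbf w|>1$, then $|\Delta w_\alpha|>P^{-1/2}$ for some $\alpha$, and therefore

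$$V(\Delta\mathbf w)\le C\Lambda^{-P-1}V(\mathbf w)\qquad\text{for }|\Delta\mathbf w|>1.\tag{14}$$

Finally, let $\Pi\nu=\nu-\sum_i m_i(\nu)\chi_i$, where $i$ runs over the transverse directions. This operator removes the dipole. It is bounded for the weight $(1+|w|)^{P+1}$, so $[\Pi\nu]\le C[\nu]$.

The first property of a step is that it forgets everything except the dipole. If $\nu$ is independent of $F_j$ and $\Lambda$ is large, then

$$[\Pi F_j\nu]\le C[\nu],\qquad\text{and}\qquad[\Pi F_j\nu]\le\tfrac12[\nu]\ \text{ if }m(\nu)=0.\tag{15}$$

Indeed, for $|f|\le V$,

$$\int f\,d\,\mathbb E(F_j\nu)^{\otimes P}=\Lambda^P\int(Kf)(\Delta\mathbf w)\,d\mu .$$

By (13) and (14), replacing $K$ with $K^0$ costs at most $C\Lambda^{-1}[\nu]^P$. The derivatives of $K^0f$ up to order $P+1$ are bounded by $C$ in the unit ball. Replacing $K^0f$ with its Taylor polynomial of degree $P$ at the origin thus has the same cost, again by (14). The only monomials that are not reducible are linear in each $w_\alpha$. Those containing some $x_\alpha$ carry an extra factor $\Lambda^{-1}$ or smaller. The purely transverse ones contribute at most $C[\nu]^P$, and vanish if $m(\nu)=0$. This proves (15).

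The second property concerns the gain $g_j(\nu)=m(F_j\nu)-m(\nu)$. Fix a transverse component $i$. By (3) and (8), $g_{j,i}(\nu)$ is the final value of a continuous martingale with quadratic variation

$$Q=-\xi\Lambda^2\int_0^1dt\iint b_{ii}(w-w')\,\nu^t(dw)\,\nu^t(dw'),$$

where $\nu^t$ is the image of $\nu$ under $\Delta$, transported for a time $t$. The other terms of the covariance drop out because the mass is zero. We claim that, for $\nu$ independent of $F_j$,

$$\big\|\,Q/\xi-3\log\Lambda\;m_y(\nu)^2\,\big\|_{P/2}\le C[\nu]^2.\tag{16}$$

For two particles $W,W'$ started at $w,w'$, let

$$\Gamma(w,w')=-\int_0^1b_{ii}(W_t-W'_t)\,dt-3yy'\log\Lambda .$$

The quantity inside the norm in (16) is $\Lambda^2\iint\mathbb E[\Gamma(\Delta w,\Delta w')\,|\,\mathbf v]\,\nu(dw)\nu(dw')$. Particles are independent given $\mathbf v$, and $P/2$ is even. The left side of (16), raised to the power $P/2$, therefore equals

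$$\Lambda^P\int G(\Delta\mathbf w)\,d\mu,\qquad G(\mathbf w)=\mathbb E\big[\Gamma(w_1,w_2)\cdots\Gamma(w_{P-1},w_P)\big].$$

By (11), $|G|\le C(\log\Lambda)^{P/2}V$. As $\lambda\to0$, $b_{ii}\to\log|x|+1/(d-1)$ locally uniformly in $x\ne0$. In (12) the streamwise separations are nonzero at almost all times, and (11) provides uniform integrability. Hence $G$ converges, uniformly on bounded sets, to its value $G^0$ for the Gaussian process. By (14), replacing $G$ with $G^0$ costs at most $C[\nu]^P$.

In (12) the separations of disjoint pairs are independent, so $G^0$ is a product over the pairs. The streamwise separation of a pair is Gaussian with variance $\sigma_t^2=2t^3/3$. Let $\phi(q)=\mathbb E\log|q+n|-\mathbb E\log|n|$, with $n$ a standard normal variable. After the substitution $t=s/\Lambda^2$, each factor of $\Lambda^PG^0(\Delta\mathbf w)$ reads

$$\text{const}-\int_0^{\Lambda^2}\phi\!\left(\frac{\theta(x-x')+s(y-y')}{\sigma_s}\right)ds-3yy'\log\Lambda .\tag{17}$$

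The function $\phi$ is smooth, even and increasing in $|q|$, and it grows logarithmically. An integration by parts gives $\phi''(0)=\mathbb E[(n^2-1)\log|n|]=1$. Thus

$$|\phi(q)|\le C|q|^{1/2},\qquad|\phi(q)-q^2/2|\le Cq^4 .$$

Using the first bound for $s\le1$ and the second for $s\ge1$, the integral in (17) equals

$$\frac34(y-y')^2\int_1^{\Lambda^2}\frac{ds}s+O\big((1+|w|+|w'|)^4\big).$$

Its leading term is $\frac32(y-y')^2\log\Lambda$, whose cross term cancels the last term of (17). Hence (17) equals

$$\text{const}-\tfrac32(y^2+y'^2)\log\Lambda+O\big((1+|w|)^4(1+|w'|)^4\big).$$

In the product over pairs, the explicit terms generate only reducible functions, and the rest is bounded by $CV$. This proves (16).

The Burkholder–Davis–Gundy inequality and the Itô isometry turn (16) into

$$\begin{gathered}\|g_j(\nu)\|_P\le C\sqrt\xi\,[\nu]\quad\text{if }m_y(\nu)=0,\\ \|g_j(\chi_y)\|_P\le C\sqrt{\xi\log\Lambda},\qquad\mathbb E\,g_{j,y}(\chi_y)^2=\xi\,\big(3\log\Lambda+O(1)\big).\end{gathered}\tag{18}$$

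The same computation with a single pair shows that the first step creates a dipole:

$$\mathbb E\,m_{1,y}^2=\xi\Big[2\int_0^{\Lambda^2}\phi(\theta/\sigma_s)\,ds+o(1)\Big]\ge c\,\xi,\tag{19}$$

where $o(1)$ refers to $\lambda\to0$.

It remains to iterate. Put $U_{jk}=\Pi F_{j-1}\cdots\Pi F_k$ for $k<j$, and $U_{00}=1$. Splitting off the dipole after each step gives

$$\nu_j=\sum_im_{j,i}\chi_i+\sum_{k<j}\sum_im_{k,i}\,U_{jk}\chi_i+U_{j0}\chi_x .\tag{20}$$

The measures $U_{jk}\chi_i$ and $U_{j0}\chi_x$ have no dipole. By (15), their sizes $[\,\cdot\,]$ are at most $C2^{k-j}$ and $C2^{-j}$, respectively. Moreover, $g_j(U_{jk}\chi_i)$ involves only the steps from $k$ to $j$, so it is independent of $m_k$.

Set $A_j=\|m_{j,y}\|_p$ and $N_j=\|m_j\|_p$, which are both nondecreasing. Applying $g_j$ to (20) and using (18), we obtain

$$m_{j+1}-m_j=m_{j,y}\,g_j(\chi_y)+e_j,\qquad\|e_j\|_p\le C\sqrt\xi\,(N_j+2^{-j}).\tag{21}$$

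For a martingale and $p\ge2$ one has $N_{j+1}^2\le N_j^2+C\|m_{j+1}-m_j\|_p^2$. Hence

$$N_{j+1}^2\le N_j^2+C_1\xi\,\big(A_j^2\log\Lambda+N_j^2+4^{-j}\big).\tag{22}$$

Suppose that at some step $N_j\le MA_j$ and $2^{-j}\le A_j$, with $1\le M^2\le\log\Lambda$. Expand $|m_{j+1,y}|^p$ to second order around $m_{j,y}$.

The linear term has zero mean. The quadratic term is $\gamma_p|m_{j,y}|^{p-2}(m_{j+1,y}-m_{j,y})^2$. Its main part has mean $\gamma_pA_j^p\,\mathbb E\,g_{j,y}(\chi_y)^2$, by independence. By Hölder's inequality, the parts containing $e_j$ contribute at most $CM\xi\sqrt{\log\Lambda}\,A_j^p$.

The Taylor remainder vanishes for $p=2$. For $p>2$ its mean is at most $C(\xi\log\Lambda)^{1+q/2}A_j^p$ with $q=\min(1,p-2)$, which is below $\xi A_j^p$ for small $\xi$. Therefore

$$\left(\frac{A_{j+1}}{A_j}\right)^p=1+\xi\Big[3\gamma_p\log\Lambda+O\big(M\sqrt{\log\Lambda}\big)\Big].\tag{23}$$

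We check the two conditions by induction. Let $j_0=\lceil\log_2(1/\xi)\rceil$, and take $\xi$ so small that $\xi j_0\log\Lambda\le1$. Since $N_0=0$, (19) and (22) give

$$c\sqrt\xi\le A_j\le N_j\le C\sqrt\xi\qquad(1\le j\le j_0).\tag{24}$$

Both conditions thus hold at $j_0$ for small $\xi$, with a constant $M$ independent of $\Lambda$. Enlarge $M$ so that $M^2\ge3C_1$, and then choose $\Lambda$ large. If the conditions hold at step $j$, then (22) and (23) give

$$N_{j+1}^2-N_j^2\le3C_1\xi\log\Lambda\,A_j^2,\qquad A_{j+1}^2-A_j^2\ge\xi\log\Lambda\,A_j^2 .$$

It follows that $N_{j+1}\le MA_{j+1}$. The second condition persists because $A_j$ does not decrease. So (23) holds for every $j\ge j_0$.

Since $\log(\ell_{j+1}/\ell_j)=3\log\Lambda/(1+\xi)$, we can choose first $\Lambda$ and then $\xi_0$ and $R$ so that

$$\xi(\gamma_p-\delta)\le\frac{\log(A_{j+1}^p/A_j^p)}{\log(\ell_{j+1}/\ell_j)}\le\xi(\gamma_p+\delta)\qquad(j\ge j_0).$$

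The first $j_0$ steps are covered by (24), because $(\ell_{j_0}/r)^\xi\le e^3$. Step $j$ begins at a time between $\tau(\ell_j)$ and $2\tau(\ell_j)$. If $T$ falls in this step, then $L/\ell_j$ lies between constants depending only on $\Lambda$, and $R\ge\Lambda^3$ ensures $j\ge1$. By (8) and monotonicity, $A_j^p\le S_p(r)/[\Sigma h(r)]^p\le A_{j+1}^p$. This completes the proof of (6).

The argument also applies to separations along $y$. One starts from $\chi_y$, the last term of (20) is absent, and the induction begins at $j=0$. The exponents are then $p-3\gamma_p\xi+o(\xi)$, so the relative exponents agree with the streamwise ones to first order.

Equation (21) shows why shear increases intermittency. Without shear, the dipole is a vector strained by all components of the random velocity gradient. Only a fraction $1/(d+2)$ of the variance of its change lies along the vector itself [8], and the rest mostly rotates it. Above $L_s$, the mean flow turns a displacement in $y$ into a much larger one in $x$, and the gradient $\partial_xv_y$ turns it back into a displacement in $y$. The spanwise component is driven by this loop but does not feed it at leading order. The whole variance that matters therefore acts on the single number $m_y$, and the dimension drops out.

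The enhancement $3(d+2)$ in Table I accordingly has two sources. The factor $3$ comes from the smaller value of $\zeta_2$. It reflects a change in the dimensional relation between increments and scale, the kind of effect described in Refs. [2,3]. The factor $d+2$ is an increase in the fluctuations of the cascade itself: the flatness grows as $r^{-4\xi}$ instead of $r^{-4\xi/(d+2)}$. Neither factor depends on $\Sigma$, which only sets the scale $L_s$ where the new range begins. The change of exponents is thus not perturbative in the shear, as suggested in Ref. [1].

In conclusion, we have derived the anomalous exponents of a shear-dominated range from a dynamical model, with upper and lower bounds that match to first order in $\xi$. They are more intermittent than the known exponents (1) of the unsheared problem. The result concerns Eq. (2), which has no pressure and no wall, and it is not a theorem about the Navier–Stokes equations. It also requires small $\xi$ at fixed $p$, so it does not predict the numerical values measured in the channel. It does show that a uniform mean shear, acting on a quantity stirred by Gaussian fluctuations, is enough to produce a distinct and more intermittent scaling range above $L_s$.

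---

[1] F. Toschi, G. Amati, S. Succi, R. Benzi and R. Piva, Phys. Rev. Lett. **82**, 5044 (1999).

[2] R. Benzi, G. Amati, C. M. Casciola, F. Toschi and R. Piva, Phys. Fluids **11**, 1284 (1999).

[3] F. Toschi, E. Lévêque and G. Ruiz-Chavarria, Phys. Rev. Lett. **85**, 1436 (2000).

[4] C. M. Casciola, P. Gualtieri, B. Jacob and R. Piva, Phys. Rev. Lett. **95**, 024503 (2005).

[5] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[6] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995).

[7] D. Bernard, K. Gawędzki and A. Kupiainen, Phys. Rev. E **54**, 2564 (1996).

[8] S. Armstrong and S. Zahedi, *Anomalous scaling of structure functions in self-similar random incompressible flows*, arXiv:2612.50939.

[9] A. Celani, M. Cencini, M. Vergassola, E. Villermaux and D. Vincenzi, J. Fluid Mech. **523**, 99 (2005).

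[10] N. V. Antonov and A. V. Malyshev, *Inertial-range behaviour of a passive scalar field in a random shear flow*, arXiv:1108.6202.

[11] N. A. Ivchenko *et al.*, *Mixing in two-dimensional shear flow with smooth fluctuations*, arXiv:2212.03040.

[12] D. Bernard, K. Gawędzki and A. Kupiainen, J. Stat. Phys. **90**, 519 (1998).

[13] H. Kunita, *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press, 1990).

[14] L. Hörmander, Acta Math. **119**, 147 (1967).
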